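\documentclass{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\cechH}{\check{H}}
\newcommand{\ii}{^{-1}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Cx}{C}
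\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\title{Volume vs.\ Complexity of Hyperbolic Groups:\\ the Critical Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a one-ended hyperbolic graph which is not $(k-1)$-connected at infinity, and let $G$ act on $X$ freely and cocompactly. We prove that every $(k-1)$-connected complex with a free cocompact $G$-action has at least $\alpha(X)\cdot|X/G|$ orbits of triangles. This was known for $k=\dim\partial X+1$. Our result is sharp for every $k$: one dimension lower, the complexity can be smaller than any power of the volume. In particular, Delzant's T-invariant satisfies no such lower bound, which answers a question of Lazarovich. For closed negatively curved locally symmetric manifolds we show that half the dimension suffices, and that this is optimal for complex hyperbolic manifolds. As an application of the method, isomorphic groups acting freely and cocompactly on $X$ have quotients of the same size.
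\end{abstract}

\section{Introduction}

\paragraph{Complexity vs volume.}
By the work of Gromov and Thurston \cite{Gromov,Thurston}, the number of simplices needed to triangulate a closed hyperbolic manifold is at least proportional to its volume. In dimension three, Cooper \cite{Cooper} showed that the volume is already bounded by the length of a presentation of the fundamental group. Lazarovich \cite{Laz21,Laz25} found inequalities of the first kind for all one-ended hyperbolic groups. This paper is about the number of dimensions of a classifying space that such an inequality has to take into account.

A \emph{$k$-model} for a group $G$ is a $(k-1)$-connected $\Delta$-complex of dimension at most $k$ with a free cocompact $G$-action. Let $\Cx_k(G)$ be the least number of orbits of cells in a $k$-model. As in \cite{Laz21}, let $\Cx_{2,k}(G)$ be the least number of orbits of cells of dimension at most $2$ in a $k$-model. Both are non-decreasing in $k$, and
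\[\Cx_{2,k}(G)\le \Cx_k(G)\le \Cx(G),\]
where $\Cx(G)$ is the least number of cells in an Eilenberg-MacLane $\Delta$-complex for $G$. For one-ended groups, $\Cx_2(G)$ agrees up to multiplicative constants with Delzant's invariant $T(G)$, the least number of triangles in a presentation of $G$ (see \cite{Delzant96,Laz25}).

All graphs are connected and locally finite. The \emph{volume} $\Vol_X(G)$ of a free action of $G$ on a graph $X$ is the number of orbits of vertices.

For a one-ended hyperbolic graph $X$, it is shown in \cite{Laz21} that $\alpha\sqrt{\Vol_X(G)}\le \Cx(G)$, with a linear bound when $X$ has globally stable cylinders. The latter hypothesis was removed in \cite[Theorem B]{Laz25}, which gives
\begin{equation}\label{eq: known}
\alpha\cdot\Vol_X(G)\le \Cx_{2,m}(G)\qquad\text{for } m=\dim\partial X+1.
\end{equation}
Question 1.6 of \cite{Laz21} asks whether these bounds hold for $T(G)$, that is, whether one can always take $m=2$. Our first theorem replaces the dimension of the boundary by the first dimension in which $X$ has non-trivial topology at infinity (see \S\ref{sec: infinity} for the definition).

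\begin{theoremA}\label{thm: lower}
Let $k\ge 2$, and let $X$ be a one-ended hyperbolic graph which is not $(k-1)$-connected at infinity. There is $\alpha=\alpha(X)>0$ such that every group $G$ acting freely and cocompactly on $X$ satisfies
\[\alpha\cdot\Vol_X(G)\le \Cx_{2,k}(G).\]
\end{theoremA}

The hypothesis holds whenever $\cechH^{k-1}(\partial X;\bbZ)\ne0$, and in particular for $k=\dim\partial X+1$ (Remark \ref{rem: cech}). So Theorem \ref{thm: lower} contains \eqref{eq: known}. For $k=2$ it gives $\alpha\Vol_X(G)\le T(G)$ whenever $X$ is not simply connected at infinity. This happens in arbitrarily large dimension, for example for amalgams of two closed hyperbolic manifold groups along a maximal cyclic subgroup.

If $H\le G$ has finite index, then a $k$-model for $G$ is a $k$-model for $H$. Thus, if $G$ is a one-ended hyperbolic group which is not $(k-1)$-connected at infinity, then
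\begin{equation}\label{eq: index}
\alpha\cdot[G:H]\le \Cx_{2,k}(H)\le\Cx_k(H)\le \Cx_k(G)\cdot[G:H].
\end{equation}
The next theorem shows that the dimension in Theorem \ref{thm: lower} is the best possible.

\begin{theoremA}\label{thm: sharp}
For every $k\ge2$ there is a torsion-free one-ended hyperbolic group $G$, which is not $k$-connected at infinity, with the following property. For every $\epsilon>0$ there are subgroups $H\le G$ of arbitrarily large finite index such that
\[\Cx_k(H)\le [G:H]^{\epsilon}.\]
\end{theoremA}

For this group $\Cx_{k+1}(H)$ is linear in the index by \eqref{eq: index}, while $\Cx_k(H)$ is not bounded below by any power of the index. Hence no fixed $m$ makes \eqref{eq: known} true for all $X$. The case $k=2$ answers \cite[Question 1.6]{Laz21} negatively, both for the linear bound and for the square root bound. These two bounds fail for $T$ already when $\dim\partial X=2$ (Example \ref{ex: dim 3}), the smallest value allowed by \eqref{eq: known}.

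\emph{Sketch of the proofs.}
Map a $k$-model $K$ to $X$, and look at its triangles from a vertex $x$. Ignore the triangles which look small, and give every other triangle a weight equal to the visual length of its shortest side. The weights of a fixed triangle, summed over all $x$, are bounded by a constant (Lemma \ref{lem: summable}). If the total weight seen from some $x$ were small, we could push $K$ away from $x$ (Lemma \ref{lem: surgery}), and the topology at infinity forbids this (Proposition \ref{prop: onto}). Theorem \ref{thm: lower} follows by double counting.

For Theorem \ref{thm: sharp}, suppose that $G$ maps onto $\bbZ^r$ with kernel of type $F_k$. The preimage of $s\bbZ^r$ has index $s^r$. It has a $k$-model with $O(s^k)$ orbits of cells, which lies over the $k$-skeleton of a grid of mesh $s$ in $\bbR^r$ (\S\ref{sec: upper}). In \S\ref{sec: complex} and \S\ref{sec: doubles} we use holomorphic $1$-forms to find a single group which virtually has such a map for every $r$.

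\paragraph{Locally symmetric spaces.}
For a closed negatively curved $n$-manifold, Theorem \ref{thm: lower} applies only for $k\ge n$. In the locally symmetric case we can halve this, which extends Cooper's inequality to all dimensions.

\begin{theoremA}\label{thm: symmetric}
\begin{enumerate}[label=(\arabic*)]
\item Let $M$ be a closed negatively curved locally symmetric manifold of real dimension $n$. Then
\[\alpha\cdot\Vol(M)\le \Cx_{\lceil n/2\rceil}(\pi_1M),\]
where $\alpha>0$ depends only on the universal cover of $M$.
\item Let $n\ge2$, and let $G\le\PU(n,1)$ be a torsion-free uniform arithmetic lattice of the simplest type. For every $\epsilon>0$ there are subgroups $H\le G$ of arbitrarily large finite index with $\Cx_{n-1}(H)\le[G:H]^\epsilon$.
\end{enumerate}
\end{theoremA}

So for the lattices in (2), $\Cx_k(H)$ is linear in $[G:H]$ if and only if $k\ge n$. In even dimensions, part (1) is immediate from the known $\ell^2$-Betti numbers. In odd dimensions we derive it from $\ell^2$-torsion.

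\paragraph{Isomorphic lattices.}
Isomorphic finite-index subgroups of a non-elementary hyperbolic group have the same index \cite[Theorem A]{Laz25}. The estimate behind Theorem \ref{thm: lower} holds at every vertex and for every quasi-isometry, equivariant or not. This allows us to treat lattices which need not be commensurable.

\begin{theoremA}\label{thm: covolume}
Let $G_1,G_2$ be uniform lattices in a locally compact second countable group. If they are isomorphic non-elementary hyperbolic groups, then they have the same covolume. In particular, if isomorphic groups $G_1,G_2$ act freely and cocompactly on a non-elementary hyperbolic graph $X$, then $\Vol_X(G_1)=\Vol_X(G_2)$.
\end{theoremA}

\paragraph{Related results and open questions.}
The proof in \cite{Laz21} uses the Rips-Sela cylinders and Delzant's foliation \cite{Delzant95}, and the proof in \cite{Laz25} uses Mineyev's bicombing \cite{Mineyev}. Globally stable cylinders are now known to exist for residually finite hyperbolic groups \cite{PSZ}. We use neither cylinders nor bicombings, but we keep two ideas from Lazarovich's papers: finite tracks in a one-ended complex are inessential, and continuous quasi-isometries are uniformly quasi-surjective. For finite index rigidity of other groups see \cite{LRS,GL}.

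Llosa Isenrich and Py \cite{LP1,LP2} showed that the lattices of Theorem \ref{thm: symmetric}(2) virtually map onto $\bbZ$ and $\bbZ^2$ with kernel of type $F_{n-1}$. Kropholler and Llosa Isenrich \cite{KL} constructed, for each $r$, a hyperbolic group mapping onto $\bbZ^r$ with finitely presented kernel. Corollary \ref{cor: kernels} extends the first of these results to $\bbZ^r$ for all $r$.

We leave the following open. For $k\ge2$, finite index rigidity implies that $\Cx_k(H)$ tends to infinity with $[G:H]$, but we do not determine the slowest possible rate.

\begin{question}
Let $G$ be a one-ended hyperbolic group. Is there $\alpha>0$ such that $T(H)\ge\alpha\log[G:H]$ for all finite-index subgroups $H$?
\end{question}

The groups of Theorem \ref{thm: sharp} have dimension $2k+2$, so for $k\ge 3$ they do not show that \eqref{eq: known} is optimal as a function of $\dim\partial X$ alone.

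\begin{question}
For every $k$, is there a hyperbolic group $G$ with $\dim\partial G=k$ for which $\Cx_k(H)$ is not linear in $[G:H]$?
\end{question}

\begin{question}
Is the dimension $\lceil n/2\rceil$ in Theorem \ref{thm: symmetric} optimal for real hyperbolic manifolds of dimension $n\ge5$?
\end{question}

\section{Visual length and the weight of a triangle}\label{sec: weight}

In \S\S\ref{sec: weight}--\ref{sec: infinity}, $X$ is a hyperbolic graph on which $\Aut(X)$ acts cocompactly. (Otherwise Theorem \ref{thm: lower} is vacuous.) By points of $X$ we mean vertices. Write $(y.z)_x=\frac12(d(x,y)+d(x,z)-d(y,z))$. Fix an integer $\delta\ge1$ such that geodesic triangles are $\delta$-slim, and such that
\begin{gather}
(y.z)_x\ge\min\{(y.u)_x,(u.z)_x\}-\delta,\label{eq: hyp}\\
(y.z)_x\le d(x,\gamma)\le (y.z)_x+\delta\label{eq: product}
\end{gather}
for all $x,y,z,u\in X$ and every geodesic $\gamma$ from $y$ to $z$.

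\paragraph{Visual length.}
Let $a=2^{-1/(2\delta)}$. The \emph{visual length} of the pair $y,z$ seen from $x$ is
\[\ell_x(y,z)=a^{(y.z)_x}.\]
Note that $\ell_x(y,y)\le\ell_x(y,z)$ for all $z$. The following estimate is the standard one used to construct visual metrics \cite[Chapter 7]{GH}.

\begin{lemma}\label{lem: chain}
For $n\ge1$ and $y_0,\dots,y_n\in X$ we have $\ell_x(y_0,y_n)\le 2\sum_{i=1}^n\ell_x(y_{i-1},y_i)$.
\end{lemma}

\begin{proof}
By \eqref{eq: hyp}, $\ell_x(y,z)\le\sqrt2\max\{\ell_x(y,u),\ell_x(u,z)\}$. Let $L$ be the sum in the statement. Choose $i$ so that the terms before the $i$th add up to at most $L/2$, and so do the terms after it. By induction on $n$,
\[\ell_x(y_0,y_n)\le2\max\{\ell_x(y_0,y_{i-1}),\ \ell_x(y_{i-1},y_i),\ \ell_x(y_i,y_n)\}\le 2L,\]
where the first entry is omitted if $i=1$ and the last if $i=n$.
\end{proof}

\paragraph{Weights.}
Fix $0<\rho<1$, to be specified in \S\ref{sec: lower}. A triple $\tau=(y_0,y_1,y_2)$ of points is \emph{visible} from $x$ if $\ell_x(y_i,y_j)\ge\rho$ for some $i<j$. Its \emph{weight} at $x$ is
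\[w_x(\tau)=\begin{cases}\min_{i<j}\ell_x(y_i,y_j)&\text{if $\tau$ is visible from $x$,}\\ 0&\text{otherwise.}\end{cases}\]
Clearly $w_{gx}(g\tau)=w_x(\tau)$ for $g\in\Aut(X)$. The next lemma plays the role that the bounded area of Mineyev's bicombing plays in \cite{Laz25}.

\begin{lemma}\label{lem: summable}
There is $c_0=c_0(X,\rho)$ such that $\sum_{x\in X}w_x(\tau)\le c_0$ for every triple $\tau$.
\end{lemma}

\begin{proof}
By symmetry it suffices to bound the sum over those $x$ for which $\ell_x(y_0,y_1)\ge\rho$. Fix a geodesic $\gamma$ from $y_0=\gamma(0)$ to $y_1$. By \eqref{eq: product}, each such $x$ is within $r=\log_a\rho+\delta$ of a vertex $\gamma(s)$. Put $s_0=(y_1.y_2)_{y_0}$. The expression
\[(y_0.y_2)_x-(y_1.y_2)_x=\tfrac12\big(d(x,y_0)-d(x,y_1)-d(y_0,y_2)+d(y_1,y_2)\big)\]
is $1$-Lipschitz in $x$, and equals $s-s_0$ at $x=\gamma(s)$. Gromov products are non-negative, so one of the two products on the left is at least $|s-s_0|-r$. Hence $w_x(\tau)\le a^{|s-s_0|-r}$. If $\nu$ bounds the number of points in an $r$-ball, the sum is at most $2\nu a^{-r}/(1-a)$.
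\end{proof}

\section{Tracks and one-endedness}\label{sec: tracks}

Let $K$ be a $\Delta$-complex and let $\Phi:K^{(0)}\to X$ be a map. For an edge $e$ or a triangle $\Delta$ of $K$, we write $\Phi e$ and $\Phi\Delta$ for the pair or triple of images of its vertices. The \emph{total weight} of $\Phi$ at $x$ is
\[W_x(\Phi)=\sum_{\Delta}w_x(\Phi\Delta),\]
where $\Delta$ runs over the triangles of $K$. When this is small, the edges passing near $x$ can be organized into tracks in the sense of Dunwoody \cite{Dunwoody}, and then removed. We phrase the argument in terms of $\bbZ/2$-cocycles. The sides of a triangle are counted with multiplicity.

\begin{lemma}\label{lem: surgery}
Let $K$ be locally finite, simply connected and one-ended, and let $x\in X$. Assume that only finitely many edges $e$ satisfy $\ell_x(\Phi e)\ge\rho$, and that $W_x(\Phi)<\rho/2$. Then there is a map $\Psi:K^{(0)}\to X$, equal to $\Phi$ outside a finite set, such that $\ell_x(\Psi e)<4\rho$ for every edge $e$.
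\end{lemma}

\begin{proof}
\emph{Step 1: collapsing short sides.}
Only finitely many triangles have visible image. In each of them, mark a side of least visual length. The visual lengths of the marked edges add up to less than $\rho/2$. Choose a vertex in each component of the union of the marked edges. Let $\Phi'$ send all vertices of that component to the $\Phi$-image of the chosen vertex, and let $\Phi'=\Phi$ elsewhere.

Each vertex of a component is joined to the chosen one by a simple path of marked edges. So by Lemma \ref{lem: chain}, every edge $e$ satisfies
\[\ell_x(\Phi'e)<2\big(\ell_x(\Phi e)+\rho\big).\]
Call $e$ \emph{long} if $\ell_x(\Phi'e)\ge4\rho$. A long edge has $\ell_x(\Phi e)>\rho$. Hence there are finitely many long edges, none of them is marked, and every triangle with a long side has a marked side. Since $\Phi'$ is constant on a marked side, we obtain:
\begin{itemize}
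\item[($*$)] A triangle with a long side has exactly two long sides, and $\Phi'$ takes the same value at the two ends of its third side.
\end{itemize}

\emph{Step 2: the infinite component.}
Delete the long edges from $K^{(1)}$. There remain finitely many components, and since $K$ is one-ended exactly one is infinite. Let $A$ be its vertex set. Every edge with exactly one endpoint in $A$ is long. By ($*$) the long edges form a $\bbZ/2$-cocycle. As $K$ is simply connected, this cocycle is the coboundary of a function on $K^{(0)}$, and the function is constant on $A$. So no long edge has both endpoints in $A$.

\emph{Step 3: the finite components.}
Let $F$ be the vertex set of a component of the subgraph spanned by the finite set $K^{(0)}-A$. There is an edge leaving $F$, and every such edge ends in $A$. As this holds for every component, $K^{(0)}-F$ spans a connected subgraph. Let $v\in A$ be a neighbor of $F$ and put $y_F=\Phi'(v)$. We claim that $\Phi'$ sends every neighbor of $F$ in $A$ to $y_F$.

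Let $E$ be the set of edges from $F$ to $A$ whose endpoint in $A$ is sent to $y_F$. Consider a triangle with vertices $v_0\in F$, $v_1\in A$ and $v_2$, whose side $v_0v_1$ is in $E$. If $v_2\in F$, its sides in $E$ are exactly $v_0v_1$ and $v_2v_1$. Otherwise $v_2\in A$. Then $v_0v_1$ and $v_0v_2$ are both long, so $\Phi'(v_2)=\Phi'(v_1)$ by ($*$), and its sides in $E$ are exactly these two. Thus $E$ is a non-zero cocycle. A primitive of $E$ is constant on $F$ and constant on $K^{(0)}-F$. Therefore $E$ contains all the edges leaving $F$, which proves the claim.

Define $\Psi=\Phi'$ on $A$, and $\Psi=y_F$ on each $F$. An edge $e$ with both endpoints in $A$ is not long, so $\ell_x(\Psi e)<4\rho$. If $e$ has an endpoint in $F$, then
\[\ell_x(\Psi e)=\ell_x(y_F,y_F)\le\ell_x(\Phi'e')<4\rho,\]
where $e'$ is any edge joining $v$ to another vertex of $A$.
\end{proof}

\section{Connectivity at infinity}\label{sec: infinity}

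\paragraph{The Rips complex.}
Let $R$ be the simplicial complex whose simplices are the subsets of $X$ of diameter at most $8\delta$. Let $B_r(x)$ be the subcomplex spanned by the points within $r$ of $x$. For a finite non-empty set $S\subseteq X$, let $\Hull(S)$ be the subcomplex spanned by the points that lie on geodesics with endpoints in $S$. Rips' proof of the contractibility of $R$ gives the following.

\begin{lemma}\label{lem: hull}
$\Hull(S)$ is contractible. In particular, $R$ is contractible.
\end{lemma}

\begin{proof}
Fix $y\in S$, and delete the vertices of $\Hull(S)$ in order of decreasing distance from $y$. Let $v$ be a farthest remaining vertex, and assume $d(y,v)>4\delta$. Let $p$ be the point at distance $4\delta$ from $v$ on a geodesic from $y$ to $v$. By slimness, $p$ is within $\delta$ of a vertex $v'$ of $\Hull(S)$. This vertex is closer to $y$ than $v$ is, so it has not been deleted. If $u$ is a remaining vertex with $d(u,v)\le8\delta$, then \eqref{eq: hyp} gives
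\[d(u,p)\le\max\{d(u,v)+d(y,p),\ d(u,y)+d(p,v)\}+2\delta-d(y,v)\le6\delta,\]
and so $d(u,v')\le7\delta$. Thus the link of $v$ is a cone with apex $v'$, and deleting $v$ preserves the homotopy type. The vertices within $4\delta$ of $y$ span a simplex.
\end{proof}

We say that $X$ is \emph{$j$-connected at infinity} if every compact $B\subseteq R$ is contained in a compact $B'$ such that all maps $S^i\to R-B'$ with $0\le i\le j$ are null-homotopic in $R-B$. This is an invariant of the proper homotopy type of $R$. For a Cayley graph it is the usual notion for the group \cite[Chapter 17]{Geoghegan}.

\begin{remark}\label{rem: cech}
Let $k\ge2$, and suppose that $X$ admits a free cocompact action and is $(k-1)$-connected at infinity. Applying the definition $k$ times, we find for each $B$ a $B'$ such that every map from a complex of dimension at most $k-1$ to $R-B'$ is null-homotopic in $R-B$. Hence $\varinjlim H^{k-1}(R-B;\bbZ)=0$. By Bestvina-Mess \cite{BM}, this limit is $\cechH^{k-1}(\partial X;\bbZ)$, and it is non-zero for $k-1=\dim\partial X$.
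\end{remark}

\paragraph{Uniform quasi-surjectivity.}
The next proposition is a homotopical version of \cite[Proposition 4.1]{Laz21}, which uses the top cohomology of the boundary.

\begin{proposition}\label{prop: onto}
Assume that $X$ is not $(k-1)$-connected at infinity. There is $r_0=r_0(X)$ with the following property. If $K$ is a $k$-model for some group, $\Psi:K^{(0)}\to X$ is a quasi-isometry and $x\in X$, then $\ell_x(\Psi e)\ge a^{r_0}$ for some edge $e$ of $K$.
\end{proposition}

\begin{proof}
We may take $k$ minimal. By the assumption and cocompactness, there is $r_0$ such that for every $x$, spheres of dimension at most $k-1$ which are essential in $R-B_{r_0}(x)$ occur outside every compact set. They can be taken in $R^{(k-1)}$.

Suppose that $\ell_x(\Psi e)<a^{r_0}$ for all $e$. Using Lemma \ref{lem: hull}, extend $\Psi$ over the skeleta of $K$ so that a cell with vertex set $S$ is mapped into $\Hull(\Psi S)$. By \eqref{eq: product}, all vertices of these hulls are at distance more than $r_0$ from $x$. We obtain a continuous map $\Psi:K\to R-B_{r_0}(x)$ under which cells have uniformly bounded images.

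Since $K$ is $(k-1)$-connected and cocompact, a sphere of dimension at most $k-1$ in $K$ bounds a disk whose diameter is bounded in terms of the diameter of the sphere. The same holds in $R$. By the first fact, a quasi-inverse of $\Psi$ extends to a continuous map $\Theta:R^{(k-1)}\to K$ under which cells have uniformly bounded images. The composition $\Psi\Theta$ moves points a bounded distance. By the second fact, it is homotopic to the inclusion $R^{(k-1)}\to R$ by a homotopy which moves points a bounded distance.

Let $f:S^i\to R^{(k-1)}$, with $i\le k-1$, be far enough from $x$. Then $f$ is homotopic to $\Psi\Theta f$ in $R-B_{r_0}(x)$. But $\Theta f$ is null-homotopic in $K$, so $\Psi\Theta f$ is null-homotopic in $R-B_{r_0}(x)$. This contradicts the choice of $r_0$.
\end{proof}

\section{Lower bounds on complexity}\label{sec: lower}

\paragraph{Hyperbolic graphs.}
Let $X$ and $k$ be as in Theorem \ref{thm: lower}. Set $\rho=a^{r_0}/4$, with $r_0$ from Proposition \ref{prop: onto}.

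\begin{proposition}\label{prop: pointwise}
Let $K$ be a $k$-model for some group. For every quasi-isometry $\Phi:K^{(0)}\to X$ and every $x\in X$ we have $W_x(\Phi)\ge\rho/2$.
\end{proposition}

\begin{proof}
The complex $K$ is locally finite and simply connected. It is one-ended because it is quasi-isometric to $X$. The map $\Phi$ is proper and sends adjacent vertices a bounded distance apart, so only finitely many edges have $\ell_x(\Phi e)\ge\rho$. If $W_x(\Phi)<\rho/2$, then Lemma \ref{lem: surgery} gives a map $\Psi$ with $\ell_x(\Psi e)<a^{r_0}$ for all $e$. It differs from $\Phi$ on a finite set, so it is a quasi-isometry. This contradicts Proposition \ref{prop: onto}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: lower}]
Let $K$ be a $k$-model for $G$, and let $\Delta_1,\dots,\Delta_t$ represent the orbits of its triangles. Choose a $G$-equivariant map $\Phi:K^{(0)}\to X$. It is a quasi-isometry. Sum $w_x(\Phi\Delta)$ over the $G$-orbits of pairs $(x,\Delta)$ in two ways. Since both actions are free, Proposition \ref{prop: pointwise} and Lemma \ref{lem: summable} give
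\[\frac\rho2\Vol_X(G)\le\sum_{x\in X/G}W_x(\Phi)=\sum_{i=1}^t\sum_{x\in X}w_x(\Phi\Delta_i)\le c_0t.\]
So we can take $\alpha=\rho/(2c_0)$.
\end{proof}

\paragraph{Locally symmetric spaces.}
For a matrix $A$ over $\bbZ G$, let $\det A$ be its Fuglede-Kadison determinant. The $\ell^2$-torsion of a finite based free $\ell^2$-acyclic $\bbZ G$-complex $(E_p,e_p)$ is
\[\rho^{(2)}(E)=\sum_p(-1)^{p+1}\log\det e_p.\]
We use the following known facts.
\begin{enumerate}[label=(\alph*)]
\item If $M$ is closed, negatively curved and locally symmetric of dimension $2j$, then $b_j^{(2)}(\pi_1M)$ is a positive multiple of $\Vol(M)$, with a constant depending only on $\widetilde M$ (Borel; see \cite[Theorem 5.12]{Luck}).
\item If $M$ is closed and real hyperbolic of dimension $2j+1$, then $\widetilde M$ is $\ell^2$-acyclic and $\rho^{(2)}(\widetilde M)=(-1)^j\kappa_j\Vol(M)$ with $\kappa_j>0$ (\cite{HS}, \cite[Theorem 3.152]{Luck}).
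\item If $G$ is residually finite, then $\det A\ge1$ for every matrix $A$ over $\bbZ G$, and $\rho^{(2)}$ is invariant under $\bbZ G$-chain homotopy equivalence \cite[Theorems 3.35 and 13.3, Lemma 13.6]{Luck}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm: symmetric}(1)]
Let $G=\pi_1M$. A $j$-model is the $j$-skeleton of a contractible free $G$-complex, so $b_j^{(2)}(G)\le\Cx_j(G)$. With (a), this settles the case $n=2j$.

Let $n=2j+1$. Then $M$ is real hyperbolic, and $G$ is residually finite. Passing to a double cover, we may assume that $M$ is orientable. Let $(D_p,\partial_p)$ be the chain complex of a model realizing $\Cx_{j+1}(G)$, and let $Z=\ker\partial_{j+1}$.

Since $\bbZ$ has a finitely generated free $\bbZ G$-resolution of length $n$, the complex $D_j\to\dots\to D_0$ extends to such a resolution \cite[VIII.6]{Brown}. By Poincar\'e duality, the dual of this resolution is again a free resolution of $\bbZ$, with $D_p^*$ in degree $n-p$ for $p\le j$. Its module of cycles in degree $j+1$ is $Z'=\operatorname{im}(D_{j-1}^*\to D_j^*)$. By Schanuel's lemma \cite[VIII.4]{Brown}, $Z\oplus F\simeq Z'\oplus F'$ for some finitely generated free modules $F,F'$. Splicing along this isomorphism gives a free resolution $E$ of $\bbZ$,
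\[0\to D_0^*\to\dots\to D_{j-1}^*\oplus F'\xrightarrow{e_{j+2}}D_{j+1}\oplus F\to D_j\to\dots\to D_0.\]
(For $j=1$ its top term is $D_0^*\oplus F'$.) Up to zero rows and columns, the differentials other than $e_{j+2}$ are $\partial_1,\dots,\partial_{j+1}$ and the adjoints of $\partial_1,\dots,\partial_{j-1}$.

We have no upper bound on $\det e_{j+2}$, but its logarithm enters $(-1)^j\rho^{(2)}(E)$ with a negative sign. So (b) and (c) give
\[\kappa_j\Vol(M)=(-1)^j\rho^{(2)}(E)\le\sum_{p\ne j+2}\log\det e_p\le2\sum_{p=1}^{j+1}\log\det\partial_p.\]
Since $\log\lambda\le\lambda$, we have $2\log\det A\le\tr(A^*A)$, and this trace is the sum of the squares of all integer coefficients of $A$. A $p$-simplex has $p+1$ faces, so $\tr(\partial_p^*\partial_p)\le(p+1)^2\operatorname{rank}D_p$. Therefore $\kappa_j\Vol(M)\le(j+2)^2\Cx_{j+1}(G)$.
\end{proof}

\section{Abelian quotients and upper bounds}\label{sec: upper}

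Recall that a group has type $F_k$ if and only if it has a $k$-model. The following construction is similar in spirit to the rebuildings of \cite{ABFG}.

\begin{proposition}\label{prop: grid}
Let $\phi:G\to\bbZ^r$ be an epimorphism whose kernel $N$ has type $F_k$, where $k\ge1$. Then the subgroups $G_s=\phi\ii(s\bbZ^r)$, which have index $s^r$, satisfy $\Cx_k(G_s)=O(s^k)$.
\end{proposition}

\begin{proof}
First note that a simplicial complex $L$ of dimension at most $k$ with a free cocompact $N$-action embeds equivariantly, as a full subcomplex, in a simplicial $k$-model for $N$. Indeed, let $L'$ be any simplicial $k$-model. Since $L'$ is $(k-1)$-connected, there is an equivariant map $L\to L'$, which we may take to be simplicial on an iterated barycentric subdivision of $L$. Triangulate $L\times[0,1]$ with $L$ at one end and this subdivision at the other. Attach the simplicial mapping cylinder, and take the $k$-skeleton.

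The group $G$ acts via $\phi$ on the unit cubulation of $\bbR^r$, and the stabilizer of each cube is $N$. By induction on dimension, we assign to each cube $\sigma$ a simplicial $k$-model $E_\sigma$ for $N$. For one $\sigma$ in each orbit, enlarge $\bigcup_{\tau\subsetneq\sigma}E_\tau$ to a $k$-model as above. Then attach copies of the new cells $G$-equivariantly. The result is a free $G$-complex with subcomplexes $E_\sigma$ such that
\[gE_\sigma=E_{g\sigma}\quad\text{and}\quad E_\sigma\cap E_\tau=E_{\sigma\cap\tau},\]
where $E_\emptyset=\emptyset$. There are finitely many orbits of cubes, so the number of cells of $E_\sigma/N$ is bounded.

Let $Z_s\subseteq\bbR^r$ be the $k$-skeleton of the cubulation with vertex set $s\bbZ^r$. It is $(k-1)$-connected. As a subcomplex of the unit cubulation it has $O(s^k)$ orbits of cubes under $s\bbZ^r$. Hence $K_s=\bigcup_{\sigma\subseteq Z_s}E_\sigma$ has $O(s^k)$ orbits of cells under $G_s$.

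The covers of $K_s$ by the $E_\sigma$ and of $Z_s$ by the $\sigma$ have the same nerve. In both covers, all non-empty intersections are $(k-1)$-connected. A complex with such a cover is $(k-1)$-connected if and only if the nerve is \cite[Theorem 6]{Bjorner}. Thus $K_s$ is a $k$-model for $G_s$.
\end{proof}

\begin{example}\label{ex: dim 3}
For each $r\ge2$, Kropholler and Llosa Isenrich \cite[Theorem 4.2]{KL} construct a compact non-positively curved $3$-dimensional cube complex whose fundamental group $G$ is hyperbolic and maps onto $\bbZ^r$ with finitely presented kernel. The group $G$ is one-ended, because it has an infinite finitely generated normal subgroup of infinite index. By \cite{BM}, $\dim\partial G\le2$. Proposition \ref{prop: grid} gives $T(G_s)=O([G:G_s]^{2/r})$.
\end{example}

\section{Complex hyperbolic lattices and Theorem \ref{thm: symmetric}}\label{sec: complex}

Let $\bbB$ be the unit ball of $\bbC^n$, $n\ge2$, with the complex hyperbolic metric normalized to have curvature in $[-4,-1]$. A lattice in $\PU(n,1)$ is \emph{arithmetic of the simplest type} if it is commensurable to the integral unitary group of an admissible Hermitian form over a CM field (see \cite{LP1}). We need two properties of the uniform lattices of this type. Their commensurators are dense in $\PU(n,1)$, and they have finite-index subgroups with positive first Betti number \cite{Kazhdan}.

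\paragraph{Jets of holomorphic forms.}
For a torsion-free uniform lattice $\Gamma$, let $\calF(\Gamma)$ be the space of holomorphic functions $f$ on $\bbB$ such that $df$ is $\Gamma$-invariant. The forms $df$ are exactly the lifts of the holomorphic $1$-forms on $\bbB/\Gamma$. Call $\Gamma$ \emph{$q$-rich} if, at every point of $\bbB$, every $q$-jet of a holomorphic function is realized in $\calF(\Gamma)$. This property passes to finite-index subgroups. The case $q=1$ of the next lemma, and the use of the commensurator to prove it, are due to Eyssidieux \cite{Eyssidieux} (see also \cite[\S3]{LP1}).

\begin{lemma}\label{lem: jets}
A torsion-free uniform arithmetic lattice $\Gamma$ of the simplest type has a $q$-rich finite-index subgroup for every $q$.
\end{lemma}

\begin{proof}
Let $\calF$ be the union of the spaces $\calF(\Gamma')$ over all finite-index $\Gamma'\le\Gamma$. It is a vector space which contains the constants and is invariant under the commensurator. So its closure $\overline\calF$ under locally uniform convergence is invariant under $\PU(n,1)$. By Kazhdan's theorem and Hodge theory, it contains a non-constant function. Hence it contains a function $f$ with $df(0)\ne0$.

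Integrating over the rotations $z\mapsto e^{i\theta}z$ against characters shows that $\overline\calF$ contains the homogeneous components of its elements. It therefore contains a non-zero linear function, and by $\mathrm U(n)$-invariance it contains all of them. For $b\in\bbC^n$, the vector field $\xi_b(z)=b-\langle z,b\rangle z$ generates a one-parameter subgroup of $\PU(n,1)$. So $\overline\calF$ is invariant under $f\mapsto df(\xi_b)$. If $P$ is homogeneous of degree $j\ge1$, then the component of $dP(\xi_b)$ of degree $j+1$ is $-j\langle z,b\rangle P$. By induction, $\overline\calF$ contains all polynomials.

Thus at each point the $q$-jets of $\calF$ form a dense subspace of the finite-dimensional space of all $q$-jets, and so form the whole space. Functions whose jets span at one point also span at nearby points. Hence finitely many elements of $\calF$ span the $q$-jets at all points of a compact fundamental domain for $\Gamma$. They lie in $\calF(\Gamma')$ for some normal finite-index subgroup $\Gamma'$. The space $\calF(\Gamma')$ is $\Gamma$-invariant, so $\Gamma'$ is $q$-rich.
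\end{proof}

\paragraph{Finiteness properties of kernels.}
We use the homotopical invariants $\Sigma^j(G)$ of Bieri-Neumann-Strebel-Renz, which we regard as cones in $H^1(G;\bbR)-\{0\}$. Only the following facts are needed.
\begin{enumerate}[label=($\Sigma$\arabic*)]
\item\label{renz} Let $G$ have type $F_j$. Then $\Sigma^j(G)$ is open. The kernel of an epimorphism $\phi:G\to\bbZ^r$ has type $F_j$ if and only if $u\circ\phi\in\Sigma^j(G)$ for every non-zero homomorphism $u:\bbZ^r\to\bbR$ (\cite{Renz}; see \cite[Proposition 2.1 and Theorem 2.2]{LP2}).
\item\label{simpson} Let $S$ be a closed aspherical K\"ahler manifold of complex dimension $d\ge2$, and let $\beta$ be a holomorphic $1$-form on $S$ with finitely many zeros. Then $[\re\beta]\in\Sigma^{d-1}(\pi_1S)$ (\cite[Theorem 6]{LP1}, based on \cite{Simpson}).
\end{enumerate}
Every group is considered to have type $F_0$.

\begin{proposition}\label{prop: characters}
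Let $\Gamma$ be $(r+1)$-rich and let $M=\bbB/\Gamma$. Let $\calS$ be a finite family of closed connected totally geodesic complex submanifolds of $M$ of positive dimension. There is a homomorphism $\phi:\Gamma\to\bbZ^r$ whose restriction to $\pi_1S$, for each $S\in\calS$, has finite-index image and kernel of type $F_{\dim_\bbC S-1}$.
\end{proposition}

\begin{proof}
Let $V$ be the space of holomorphic $1$-forms on $M$. Call $\beta\in V$ \emph{bad} if its pullback $\beta|_S$ to some $S\in\calS$ has infinitely many zeros. We first show that the set $V_{\mathrm{bad}}$ of bad forms has large codimension.

Let $S$ have complex dimension $d$. If $\beta|_S$ has infinitely many zeros, then its zero set is an analytic set of positive dimension, and so contains a germ of a smooth complex curve. Fix a countable atlas of $S$ which is closed under permuting the coordinates. In one of its charts the curve has the form
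\[\gamma(t)=p+(t,c(t)),\qquad c(t)\in\bbC^{d-1},\quad c(0)=0.\]
After we replace $c$ by its Taylor polynomial of degree $r$, it remains true that
\begin{equation}\label{eq: vanish}
\text{the $d$ coefficients of $\beta|_S$ at $\gamma(t)$ are $O(t^{r+1})$.}
\end{equation}
For each chart, the pairs $(p,c)$ with $\deg c\le r$ form a complex manifold $J$ of dimension $d+r(d-1)$.

For fixed $(p,c)$, condition \eqref{eq: vanish} consists of $d(r+1)$ linear equations in $\beta$, and they are independent. To see this, take local coordinates centered at $p$ in which $\gamma$ is the $z_1$-axis, and write $\beta|_S=df$. The condition says that the Taylor coefficients of $f$ vanish at the monomials $z_1^jz_i$, for $0\le j\le r$ and $1\le i\le d$. These monomials are distinct and have degree at most $r+1$, so by richness their coefficients can be prescribed arbitrarily.

The solutions $(p,c,\beta)$ of \eqref{eq: vanish} therefore form a vector bundle over $J$, whose total space has complex dimension
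\[d+r(d-1)+\dim_\bbC V-d(r+1)=\dim_\bbC V-r.\]
So $V_{\mathrm{bad}}$ is covered by countably many smooth images of manifolds of real dimension $\dim_\bbR V-2r$.

It follows that $V_{\mathrm{bad}}+L$ has measure zero for every real subspace $L$ of dimension less than $r$. Choose $\beta_1,\dots,\beta_r\in V$ successively, with
\[\beta_i\notin V_{\mathrm{bad}}+\operatorname{span}_\bbR(\beta_1,\dots,\beta_{i-1}).\]
Since $V_{\mathrm{bad}}$ is invariant under scaling, no non-trivial real combination of the $\beta_i$ is bad. Put $\phi_i=[\re\beta_i]\in H^1(M;\bbR)$. For every unit vector $u\in\bbR^r$ and every $S\in\calS$, the restriction of $\sum u_i\phi_i$ to $\pi_1S$ is non-zero, by Hodge theory on $S$. If $d=\dim_\bbC S\ge2$, it lies in $\Sigma^{d-1}(\pi_1S)$ by \ref{simpson}.

By \ref{renz} and the compactness of the unit sphere, these conditions on $(\phi_1,\dots,\phi_r)$ are open. Perturb the $\phi_i$ to rational classes and clear denominators, to obtain $\phi:\Gamma\to\bbZ^r$. The first condition says that $\phi(\pi_1S)$ has finite index. By \ref{renz}, the second says that the kernel of $\phi|_{\pi_1S}$ has type $F_{d-1}$.
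\end{proof}

Taking $\calS=\{M\}$ and using Lemma \ref{lem: jets}, we get the following.

\begin{corollary}\label{cor: kernels}
For every $r$, a torsion-free uniform arithmetic lattice of the simplest type in $\PU(n,1)$ has a finite-index subgroup which maps onto $\bbZ^r$ with kernel of type $F_{n-1}$.\qed
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm: symmetric}(2)]
Choose $r>(n-1)/\epsilon$. By Corollary \ref{cor: kernels} and Proposition \ref{prop: grid}, $G$ has finite-index subgroups $H_s$ with $[G:H_s]\ge s^r$ and $\Cx_{n-1}(H_s)=O(s^{n-1})$. Take $s$ large.
\end{proof}

\section{Iterated doubles and Theorem \ref{thm: sharp}}\label{sec: doubles}

The lattices of \S\ref{sec: complex} are $(2n-2)$-connected at infinity. We now create an essential $(n-1)$-sphere at infinity while keeping the kernels of type $F_{n-1}$.

Let $M$ be a closed complex hyperbolic manifold of complex dimension $n$. An \emph{orthogonal system} in $M$ is a tuple $D_1,\dots,D_n$ of non-empty closed embedded totally geodesic complex hypersurfaces, possibly disconnected, whose normal lines are orthogonal wherever two of them meet. For $I\subseteq\{1,\dots,n\}$, each component of $D_I=\bigcap_{i\in I}D_i$ is totally geodesic of complex dimension $n-|I|$. Here $D_\emptyset=M$.

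For $U\subseteq M$ and $0\le j\le n$, let
\[Y_j(U)=(\{\pm1\}^j\times U)/\!\sim,\]
where $(\eta,p)\sim(\eta',p)$ if $p\in D_i$ for every $i$ with $\eta_i\ne\eta_i'$. Thus $Y_j(U)$ is the double of $Y_{j-1}(U)$ along $Y_{j-1}(U\cap D_j)$. The space $Y=Y_n(M)$ is a compact connected polyhedron, and it has a natural projection to $M$.

\begin{lemma}\label{lem: cat}
With its length metric, $Y_j(M)$ is locally $\mathrm{CAT}(-1)$. For $I\subseteq\{j+1,\dots,n\}$, the subspace $Y_j(D_I)$ is locally convex.
\end{lemma}

\begin{proof}
Let $U$ be a small closed ball in $M$ which meets only those $D_i$ that pass through its center. For such $i$, the complex reflection of $U$ of order two in $D_i$ preserves each $U\cap D_l$, by orthogonality. If $i>j$, it induces an isometry of each component of $Y_j(U)$, and its fixed set in $Y_j(U)$ is $Y_j(U\cap D_i)$.

Fixed sets of isometries of $\mathrm{CAT}(-1)$ spaces are convex. The double of a complete $\mathrm{CAT}(-1)$ space along a non-empty closed convex subset is $\mathrm{CAT}(-1)$ \cite[II.11.1]{BH}. By induction on $j$, the components of $Y_j(U)$ are $\mathrm{CAT}(-1)$, and they meet $Y_j(U\cap D_I)$ in convex sets.
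\end{proof}

In particular, $Y$ is aspherical and $\pi_1Y$ is torsion-free and hyperbolic. Moreover, inclusions between components of the spaces $Y_j(D_I)$ in the lemma are $\pi_1$-injective \cite[II.4.14]{BH}.

\begin{lemma}\label{lem: double kernels}
If $\pi_1M$ is $(r+1)$-rich, then $\pi_1Y$ maps onto $\bbZ^r$ with kernel of type $F_{n-1}$.
\end{lemma}

\begin{proof}
Let $\phi:\pi_1M\to\bbZ^r$ be given by Proposition \ref{prop: characters} for the family of all positive-dimensional components of the $D_I$. We prove the following by induction on $j$.
\begin{itemize}
\item[] Let $I\subseteq\{j+1,\dots,n\}$ with $d=n-|I|\ge1$, and let $Z$ be a component of $Y_j(D_I)$. Then the composition $\pi_1Z\to\pi_1M\to\bbZ^r$ has finite-index image, and its kernel $N$ has type $F_{d-1}$.
\end{itemize}
The image has finite index because $Z$ contains a copy of a component of $D_I$. The claim about $N$ is empty if $d=1$, and holds by the choice of $\phi$ if $j=0$.

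Let $j\ge1$ and $d\ge2$. Then $\pi_1Z$ is the fundamental group of a finite graph of groups. Its vertex groups come from components of $Y_{j-1}(D_I)$, and its edge groups come from components of $Y_{j-1}(D_{I\cup\{j\}})$. All of these have finite-index image in $\bbZ^r$, so $N$ acts cocompactly on the Bass-Serre tree. By induction, the vertex stabilizers in $N$ have type $F_{d-1}$ and the edge stabilizers have type $F_{d-2}$. Hence $N$ has type $F_{d-1}$ \cite[Theorem 7.3.1]{Geoghegan}.

The lemma is the case $j=n$, $I=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: sharp}]
\emph{The group.}
Let $n=k+1$. We obtain an orthogonal system from commuting reflections, as Charney and Davis \cite{CD} do in the real hyperbolic case. Let $\Lambda\le\PU(n,1)$ be the image of the integral unitary group of the form
\[|z_1|^2+\dots+|z_n|^2-\sqrt2\,|z_0|^2\]
over $\mathbb Q(\sqrt2,\sqrt{-1})$. This is a uniform arithmetic lattice of the simplest type. After rescaling $z_0$ it acts on $\bbB$, and it contains the reflections $\sigma_i:z_i\mapsto-z_i$ for $1\le i\le n$.

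Let $\Gamma$ be a torsion-free normal subgroup of finite index, let $\pi:\bbB\to M=\bbB/\Gamma$ be the covering map, and let $o=\pi(0)$. The $\sigma_i$ descend to commuting isometries of $M$, which are distinct near $o$. Let $D_i$ be the component of the fixed set of $\sigma_i$ that contains $o$. It is an embedded totally geodesic complex hypersurface. At a point of $D_i\cap D_l$ with $i\ne l$, the differentials of $\sigma_i$ and $\sigma_l$ are distinct commuting complex reflections of order two, so the normal lines are orthogonal. Let $Y$ be built from this orthogonal system, and let $G=\pi_1Y$.

\emph{Complexity.}
Given $\epsilon$, choose $r>\max\{1,k/\epsilon\}$. By Lemma \ref{lem: jets}, $M$ has a finite cover $M'$ with $(r+1)$-rich fundamental group. The preimages of the $D_i$ form an orthogonal system in $M'$, and the space $Y'$ built from it is the finite cover $Y\times_MM'$ of $Y$. By Lemma \ref{lem: double kernels}, $\pi_1Y'$ maps onto $\bbZ^r$ with kernel of type $F_k$. Proposition \ref{prop: grid} gives finite-index subgroups $H_s\le G$ with $[G:H_s]\ge s^r$ and $\Cx_k(H_s)=O(s^k)$, as required. The kernel is finitely generated, normal, infinite and of infinite index, so $G$ is one-ended.

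\emph{An essential sphere at infinity.}
Let $P$ be the open unit ball of $\bbR^n$, and for $x\in P$ put $x^+=(|x_1|,\dots,|x_n|)\in\bbB$. Since $\pi$ maps $\{z_i=0\}$ into $D_i$, the formula $x\mapsto(\operatorname{sign}x,\pi(x^+))$ defines a continuous map $P\to Y$. Lift it to a map $\iota:P\to\widetilde Y$, and put $\tilde o=\iota(0)$. The projection $Y\to M$ lifts to a map $\widetilde Y\to\bbB$ which sends $\iota(x)$ to $x^+$. Hence $\iota$ is proper and $\iota\ii(\tilde o)=\{0\}$.

Near $\tilde o$, the formula $h(\eta,z)=(\eta_1|z_1|,\dots,\eta_n|z_n|)$ defines a continuous map to $\bbR^n$. It vanishes only at $\tilde o$, and $h\circ\iota$ is the identity near $0$. By excision, $\iota$ induces an injection
\[H_n(P,P-0)\to H_n(\widetilde Y,\widetilde Y-\tilde o)\simeq H_{n-1}(\widetilde Y-\tilde o),\]
where the isomorphism holds because $\widetilde Y$ is contractible. So the images of the round spheres around $0$ are $k$-spheres which are essential in $\widetilde Y-\tilde o$ and leave every compact set. Finally, $\widetilde Y$ and the Rips complex of a Cayley graph of $G$ are universal covers of finite $K(G,1)$'s, so they are properly homotopy equivalent. Thus $G$ is not $k$-connected at infinity.
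\end{proof}

\section{Couplings and covolume}\label{sec: couplings}

We first bound the ratio of two covolumes, and then apply the bound to powers of this ratio. The same bootstrapping is applied to abstract commensurators in \cite[\S7]{Laz21}. Here it is applied to measure equivalence couplings \cite{Furman}.

Let $G$ be a one-ended hyperbolic group. Consider a standard $\sigma$-finite measure space $(\Omega,\mu)$ with a measure-preserving action of $G\times G$. Assume that $G\times1$ and $1\times G$ act freely, with Borel fundamental domains $A$ and $A'$ of finite positive measure. For $\omega\in\Omega$ define $\Phi_\omega:G\to G$ by
\[(g,\Phi_\omega(g))\ii\omega\in A'.\]
We call these data a \emph{coarse coupling} if every $\Phi_\omega$ is a quasi-isometry. Its \emph{ratio} is $\mu(A)/\mu(A')$.

\begin{lemma}\label{lem: ratio}
Every coarse coupling has ratio at most $1$.
\end{lemma}

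\begin{proof}
Let $X$ be a Cayley graph of $G$, and let $K$ be a $k$-model for $k=\dim\partial G+1$. Let $\Delta_1,\dots,\Delta_t$ represent the orbits of triangles. Using an equivariant map $K^{(0)}\to G$, regard each $\Phi_\omega$ as a quasi-isometry $K^{(0)}\to X$. Put $f(\omega)=\sum_iw_1(\Phi_\omega\Delta_i)$. The definition of $\Phi_\omega$ gives $\Phi_{(g,h)\ii\omega}(v)=h\ii\Phi_\omega(gv)$, and hence
\[f\big((g,h)\ii\omega\big)=\sum_iw_h\big(\Phi_\omega(g\Delta_i)\big).\]
Unfold the integral of $f$ using $A$, and then using $A'$. Proposition \ref{prop: pointwise} and Lemma \ref{lem: summable} give
\[\frac\rho2\mu(A)\le\int_AW_1(\Phi_\omega)\,d\mu=\int_\Omega f\,d\mu=\int_{A'}\sum_i\sum_{h\in G}w_h(\Phi_\omega\Delta_i)\,d\mu\le c_0t\,\mu(A').\]
So all ratios are at most $2c_0t/\rho$, a constant which depends only on $G$.

Given coarse couplings $\Omega_1,\Omega_2$, let $\Omega$ be the quotient of $\Omega_1\times\Omega_2$ by the action $h(\omega_1,\omega_2)=((1,h)\omega_1,(h,1)\omega_2)$ of $G$. Give it the measure of a fundamental domain and the action $(g,g')[\omega_1,\omega_2]=[(g,1)\omega_1,(1,g')\omega_2]$. The sets $A_1\times A_2$ and $A_1'\times A_2'$ map bijectively onto fundamental domains for the two factors, and $\Phi_{[\omega_1,\omega_2]}=\Phi_{\omega_2}\circ\Phi_{\omega_1}$. So $\Omega$ is a coarse coupling whose ratio is the product of the two ratios. A bounded set of positive numbers which is closed under products is contained in $(0,1]$.
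\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: covolume}]
Let $\iota_1,\iota_2:G\to\bfG$ be embeddings with images $G_1,G_2$. If $G$ has infinitely many ends, then $0<b_1^{(2)}(G)<\infty$. The claim then follows from Gaboriau's theorem \cite{Gaboriau} that the $\ell^2$-Betti numbers of lattices in $\bfG$ are proportional to their covolumes.

Assume that $G$ is one-ended. The group $\bfG$ is unimodular, so the action $(g,h)\omega=\iota_1(g)\,\omega\,\iota_2(h)\ii$ on $\Omega=\bfG$ preserves a Haar measure $\mu$. Choose relatively compact fundamental domains $A,A'$. Then
\[\iota_2(\Phi_\omega(g))\in\omega\ii\iota_1(g)A'.\]
Both $\iota_1$ and $\iota_2$ are quasi-isometries for the word metric on $\bfG$ defined by a compact generating set. Therefore each $\Phi_\omega$ is a quasi-isometry. By Lemma \ref{lem: ratio}, the covolume $\mu(A)$ of $G_1$ is at most the covolume $\mu(A')$ of $G_2$. By symmetry they are equal.

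For the last statement take $\bfG=\Aut(X)$. Since $G_i$ acts freely, the number of $G_i$-orbits in $\bfG x$ is the covolume of $G_i$ divided by the measure of the stabilizer of $x$ in $\bfG$. Sum over the $\bfG$-orbits of vertices.
\end{proof}

\end{document}
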